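\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cx}{\leq_{cx}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Bin}{\operatorname{Bin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal Rounding for Diseconomies of Scale\\ via Binomial Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makarychev and Sviridenko gave a linear programming framework for problems in which $x$ units of a resource cost $x^q$. Their rounding loses the factor $A_q=\E P^q$, where $P$ is Poisson with mean 1. We determine the best possible factor when at most $\Delta$ agents compete for each resource. For every real $q\geq1$ it equals $\E B_\Delta^q$, where $B_\Delta$ is binomial with parameters $\Delta$ and $1/\Delta$. This is strictly less than $A_q$ for all $\Delta$ and all $q>1$, and any smaller factor is NP-hard to achieve. We also find the exact threshold for arbitrary convex costs.

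The main tool is the sharp form of de la Pe\~na's decoupling inequality for a given number of summands. If $Y_1,\dots,Y_n$ are nonnegative and arbitrarily dependent, and $X_1,\dots,X_n$ are independent with the same marginals, then
$$\Big\|\sum_{i=1}^n X_i\Big\|_q\leq \|B_n\|_q\,\Big\|\sum_{i=1}^n Y_i\Big\|_q .$$
We characterize the convex functions that, together with their translates, obey the same comparison. Not all convex functions do. The least $m$ for which $\sum X_i$ is always below $B_m\sum Y_i$ in the convex order is $\kappa n+O(1)$, where $\kappa=(46+13\sqrt{13})/81=1.1465\ldots$
\end{abstract}

\section{Introduction}

We consider optimization problems in which several agents share resources and the price of a resource is a convex function of its load. Such a price is said to have a diseconomy of scale. The standard example is energy: the power drawn by a device grows like the $q$-th power of its speed, for some $q>1$.

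Energy Efficient Routing illustrates the question we address. Each demand $i$ must send $d_i$ units along one path of a network, and a link $e$ with load $x$ costs $c_ex^q$. For equal demands, Andrews, Fern\'andez Anta, Zhang, and Zhao~\cite{AAZZ} found a constant factor approximation. Bampis et al.~\cite{BKLLS} lowered the factor to the fractional Bell number $A_q=\E P^q$, where $P$ is Poisson with mean 1. Makarychev and Sviridenko~\cite{MS} obtained $(1+\varepsilon)A_q$ for arbitrary demands, as a consequence of a general rounding theorem. Paccagnan and Gairing~\cite{PG} and Fischer, Gairing, and Paccagnan~\cite{FGP} then showed that the factor in that theorem is NP-hard to improve uniformly over all instances.

These lower bounds approach $A_q$ only as the number of agents per resource tends to infinity. What is the right factor if only $\Delta$ agents can use each resource? For Maximum Coverage, Ageev and Sviridenko~\cite{AS} proved a refinement of this kind, with $1-(1-1/\Delta)^\Delta$ in place of $1-1/e$. In our setting unequal weights interact with unequal probabilities, and the symmetric instance turns out not to be the worst one for some convex costs.

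We answer the question for every $\Delta$ and every convex cost. Let $B_n$ have the binomial distribution $\Bin(n,1/n)$, and put
$$A_{q,n}=\E B_n^q .$$
For the cost $x^q$ the answer is $A_{q,\Delta}$. For example,
$$A_{2,\Delta}=2-\frac1\Delta,\qquad A_{3,\Delta}=5-\frac6\Delta+\frac2{\Delta^2},\qquad A_{q,2}=\frac12+2^{q-2},$$
whereas $A_2=2$, $A_3=5$, and $A_q$ grows superexponentially in $q$. As $\Delta\to\infty$ we have $A_{q,\Delta}\to A_q$, in agreement with~\cite{PG,FGP}.

The analysis rests on a decoupling inequality. Throughout, $Y_1,\dots,Y_n$ are nonnegative random variables with finite means and an arbitrary joint distribution. The variables $X_1,\dots,X_n$ are independent, and $X_i$ is distributed as $Y_i$. The multipliers $P$ and $B_m$ are independent of everything else. Convex functions are taken to be continuous on $[0,\infty)$, and $U\cx V$ means that $\E\varphi(U)\leq\E\varphi(V)$ for all convex $\varphi$.

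De la Pe\~na~\cite{Pena} proved that $\|\sum X_i\|_q\leq C_q\|\sum Y_i\|_q$. De la Pe\~na, Ibragimov, and Sharakhmetov~\cite{PIS} obtained $C_q=A_q^{1/q}$ for $q\geq2$. The following theorem gives the best bound that does not depend on $n$; see~\cite{CPK,PYA} for later work.

\begin{theorem}[Makarychev and Sviridenko~\cite{MS}]\label{thm:MS}
We have $\sum_i X_i\cx P\sum_i Y_i$. In particular, one can take $C_q=A_q^{1/q}$ for all $q\geq1$.
\end{theorem}

We find the optimal constant for every $n$.

\begin{theorem}\label{thm:Lq}
For every $n$ and every real $q\geq1$,
$$\Big\|\sum_{i=1}^n X_i\Big\|_q\leq A_{q,n}^{1/q}\,\Big\|\sum_{i=1}^n Y_i\Big\|_q .$$
Equality holds if $(Y_1,\dots,Y_n)$ is a uniformly random standard basis vector. For $q>1$ we have $A_{q,n}<A_q$.
\end{theorem}

For $q=2$ this can be checked by expanding the square. For general $q$ we extend Hoeffding's comparison theorem~\cite{H} to weighted sums. Related extremal problems, with moment constraints in place of a dependent sum, were solved by Schechtman~\cite{Sch} and Pinelis~\cite{Pin}.

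One might now expect that $B_n$ can replace $P$ in Theorem~\ref{thm:MS}. This is false for every $n\geq2$ (Theorem~\ref{thm:gamma}). However, a binomial variable with about $15\%$ more trials does work for large $n$. Since $B_m\cx B_{m+1}\cx P$, the next result strengthens Theorem~\ref{thm:MS} for all convex functions.

\begin{theorem}\label{thm:cx}
Let $m(n)$ be the least $m$ such that $\sum_{i=1}^n X_i\cx B_m\sum_{i=1}^n Y_i$ for all $Y_1,\dots,Y_n$. Then $m(n)$ is finite for every $n$, and
$$m(n)=\kappa n+O(1),\qquad \kappa=\frac{46+13\sqrt{13}}{81}=1.1465\ldots$$
\end{theorem}

We do not determine the $O(1)$ term, and our proof gives no explicit bound on it.

\subsection{General Framework}

We work in the setting of~\cite{MS}. The input is a polytope $\calP\subseteq[0,1]^n$, coefficients $d_{ij}\geq0$, and cost functions $f_1,\dots,f_k$. A \emph{cost function} is convex, nondecreasing, nonnegative, and positive on $(0,\infty)$. The problem is
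\begin{equation}\label{IP}
\min\Big\{\sum_{j\in[k]}f_j\Big(\sum_{i\in[n]}d_{ij}y_i\Big)\;:\;y\in\calP\cap\{0,1\}^n\Big\}.
\end{equation}
The relaxation of~\cite{MS} has variables $y\in\calP$ and $z_{jS}\geq0$, for $j\in[k]$ and $S\subseteq[n]$:
\begin{equation}\label{LP}
\min\sum_{j}\sum_{S}f_j\Big(\sum_{i\in S}d_{ij}\Big)z_{jS}
\quad\text{subject to}\quad
\sum_Sz_{jS}=1,\quad\sum_{S\ni i}z_{jS}=y_i\quad\text{for all }i,j.
\end{equation}
Suppose that $\calP$ has a separation oracle, the $f_j$ are efficiently computable, $f_j(0)=0$, and $tf_j'(t)/f_j(t)$ is polynomially bounded. Then the relaxation can be discretized and solved in polynomial time at the price of a factor $1+\varepsilon$ \cite[Theorems 1.4 and D.1]{MS}.

Let $D_j=\{i:d_{ij}\neq0\}$, which we assume nonempty. Call a set of indices \emph{exclusive} if no point of $\calP\cap\{0,1\}^n$ has two ones in it. The \emph{width} $\Delta_j$ of term $j$ is the least number of exclusive sets that partition $D_j$. Always $\Delta_j\leq|D_j|$. If each agent selects one option, then $\Delta_j$ is at most the number of agents who can use resource $j$, however many options they have.

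For $p\in[0,1]^\Delta$, the symbols $\xi_1,\dots,\xi_\Delta$ always denote independent Bernoulli variables with $\E\xi_i=p_i$. Define
$$A(f)=\sup_{t>0}\frac{\E f(tP)}{f(t)},\qquad
A(f,\Delta)=\sup_{t>0}\frac{\E f(tB_\Delta)}{f(t)},\qquad
G(f,\Delta)=\sup_{a,p}\frac{\E f\big(\sum_{i=1}^\Delta a_i\xi_i\big)}{\sum_{i=1}^\Delta p_if(a_i)},$$
where $a$ ranges over $(0,\infty)^\Delta$ and $p$ over probability vectors. The main theorem of~\cite{MS} (Theorem 1.5 there) is part I below with the factor $A(f_j)$. We improve the factor under the same hypotheses.

\begin{theorem}\label{thm:main}
I. Let $R$ be a randomized algorithm that maps $y\in\calP$ to $R(y)\in\calP\cap\{0,1\}^n$. Suppose that $\Pr(R_i(y)=1)=y_i$ for all $i$, and that for each $j$ the variables $R_i(y)$, $i\in D_j$, are independent or negatively associated. Then every feasible solution $(y,z)$ of~(\ref{LP}) satisfies
$$\E\sum_jf_j\Big(\sum_id_{ij}R_i(y)\Big)\leq\sum_jG(f_j,\Delta_j)\sum_Sf_j\Big(\sum_{i\in S}d_{ij}\Big)z_{jS}.$$

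II. For every cost function $f$,
$$A(f,\Delta)\leq G(f,\Delta)\leq A(f,m(\Delta))\leq A(f).$$
The first inequality is an equality if $f$ is admissible (Definition~\ref{def:adm}). This covers every $f$ with a convex derivative and every positive combination of powers $t^q$, $q\geq1$. In particular, $G(ct^q,\Delta)=A_{q,\Delta}$.
\end{theorem}

No polynomial time algorithm does better, for any $f$ and any $\Delta$, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Fix a cost function $f$, an integer $\Delta$, and $1\leq\rho<G(f,\Delta)$. It is NP-hard to approximate~(\ref{IP}) within the factor $\rho$, even if $\calP$ is a product of simplices, all $f_j$ equal $f$, and each term involves at most $\Delta$ of the simplices.
\end{theorem}

These instances have width at most $\Delta$. Choosing a vertex of each simplex independently satisfies the hypotheses of Theorem~\ref{thm:main}, because a random standard basis vector is negatively associated, and so is a union of independent negatively associated families~\cite{JP}. Thus the two theorems match.

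Section~\ref{sec:app} gives applications. Sections~\ref{sec:main} and~\ref{sec:hard} prove Theorems~\ref{thm:main} and~\ref{thm:hard}. The inequalities used in Section~\ref{sec:main} are proved afterwards: Theorem~\ref{thm:Lq} in Section~\ref{sec:dec} and Theorem~\ref{thm:cx} in Section~\ref{sec:convex}. Section~\ref{sec:gen} treats small summands and concave objectives.

\section{Applications}\label{sec:app}

In all three applications the algorithm is that of~\cite{MS}, and the guarantee is new.

\subsection{Energy Efficient Routing}
Suppose that each demand is confined to a given subnetwork and that each link lies in at most $\Delta$ of these subnetworks. Without such restrictions, $\Delta$ is the number of demands. The algorithm of \cite[Section 2.1]{MS} samples one path per demand, independently. The term of a link has one variable for each demand that may use it, so its width is at most $\Delta$. By Theorem~\ref{thm:main} the approximation factor is $(1+\varepsilon)A_{q,\Delta}$, for arbitrary demand sizes. For $q=\Delta=3$ the constant drops from $5$ to $29/9$.

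\subsection{Weighted Congestion Games}
Each player has a weight and picks a set of resources from an explicit list. A resource $r$ with total weight $x$ contributes $x\ell_r(x)$ to the social cost, where $\ell_r$ is a polynomial of degree at most $d$ with nonnegative coefficients. Suppose that each resource appears in the lists of at most $\Delta$ players. Since $A_{q,\Delta}$ is nondecreasing in $q\geq 1$, Theorem~\ref{thm:main} approximates the minimum social cost within $(1+\varepsilon)A_{d+1,\Delta}$. Every factor below $A_{d+1,\Delta}$ is NP-hard, even for unit weights. Indeed, the reduction of Section~\ref{sec:hard} with $a_s=1$ and $p_s=1/\Delta$ has coefficients in $\{0,1\}$. For affine latencies the threshold is therefore $2-1/\Delta$.

\subsection{Degree Balanced Spanning Tree Problem}
Here we seek a spanning tree that minimizes the sum of the $q$-th powers of the weighted degrees. The pipage rounding in \cite[Section 2.4]{MS} costs no more, up to a factor $1+\varepsilon$, than sampling the edges independently. When $D_j$ is partitioned into singletons, the proof of Theorem~\ref{thm:main} does not use that $R(y)\in\calP$, so it applies to this sampling. On graphs of maximum degree $\Delta$ we get the factor $(1+\varepsilon)A_{q,\Delta}$.

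\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Recall that a family is negatively associated if any two nondecreasing functions of disjoint subfamilies have nonpositive covariance~\cite{JP}. Shao~\cite{Shao} proved that the sum of such a family is below, in the convex order, the sum of independent variables with the same marginals. We also use that the convex order is preserved by sums of independent variables \cite[Theorem 3.A.12]{SS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
I. Fix $j$ and partition $D_j$ into exclusive sets $I_1,\dots,I_\Delta$, where $\Delta=\Delta_j$. Draw a set $S$ with probability $z_{jS}$, and put
$$Y_s=\sum_{i\in I_s\cap S}d_{ij},\qquad Z_s=\sum_{i\in I_s}d_{ij}R_i(y).$$
A convex function $\varphi$ with $\varphi(0)=0$ is superadditive. Since $I_s$ is exclusive and $\Pr(i\in S)=y_i$,
$$\E\varphi(Z_s)=\sum_{i\in I_s}y_i\varphi(d_{ij})=\E\sum_{i\in I_s\cap S}\varphi(d_{ij})\leq\E\varphi(Y_s).$$
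Thus $Z_s\cx Y_s$. The $Z_s$ are nondecreasing functions of disjoint subfamilies, so they are negatively associated. By the two facts above, $\sum Z_s\cx\sum X_s$, where the $X_s$ are independent and distributed as the $Y_s$.

Lemma~\ref{lem:reduce} with $\lambda=1$ provides a probability vector $p$ and random weights $a_s$. Condition on the weights and use the definition of $G$, which extends to zero weights by continuity. We get
$$\E f_j\Big(\sum_sZ_s\Big)\leq\E f_j\Big(\sum_sa_s\xi_s\Big)\leq G(f_j,\Delta)\sum_sp_s\E f_j(a_s)=G(f_j,\Delta)\,\E f_j\Big(\sum_sY_s\Big).$$
The last expectation is the $j$-th term of~(\ref{LP}). Now sum over $j$.

II. Equal weights and equal probabilities give $A(f,\Delta)\leq G(f,\Delta)$. By Corollary~\ref{cor:equiv}, for $m=m(\Delta)$ we have
$$\E f\Big(\sum_ia_i\xi_i\Big)\leq\sum_ip_i\E f(a_iB_m)\leq A(f,m)\sum_ip_if(a_i).$$
For admissible $f$ the same holds with $m=\Delta$, by Lemma~\ref{lem:hoeff}. The listed functions are admissible by Theorem~\ref{thm:adm}. Finally, $B_m\cx P$ gives $A(f,m)\leq A(f)$.
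\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

The reduction is a weighted and biased version of Feige's partition systems~\cite{F}. These were adapted to concave objectives in~\cite{DMMS,BFF} and to congestion games in~\cite{PG}. We start from the hardness of Label Cover, which follows from the PCP theorem and parallel repetition.

\begin{fact}[\cite{ALMSS,Raz}; see~\cite{F}]\label{fact:LC}
For every $\delta>0$ there are finite sets $\Sigma$ and $\Lambda$ with the following property. Consider a bipartite graph $(U,V,E)$ in which all vertices of $V$ have the same degree, with maps $g_{uv}:\Sigma\to\Lambda$ on its edges. A labeling $\ell$ of $U$ by $\Sigma$ and of $V$ by $\Lambda$ satisfies the edge $uv$ if $g_{uv}(\ell(u))=\ell(v)$. It is NP-hard to distinguish the case where some labeling satisfies all edges from the case where every labeling satisfies at most a $\delta$ fraction.
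\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By continuity there are rational $a$ and $p$ such that
$$C_1:=\E f\Big(\sum_sa_s\xi_s\Big)>\rho C_0,\qquad C_0:=\sum_sp_sf(a_s).$$
Choose $\delta$ with $(1-\Delta^2\delta)C_1>\rho C_0$. Fix $M$ and a map $\chi:[M]\to[\Delta]$ that takes the value $s$ exactly $p_sM$ times.

Given an instance from Fact~\ref{fact:LC}, introduce variables $y_{u,b}$ for $u\in U$ and $b\in\Sigma$, with $\sum_by_{u,b}=1$. Integral solutions correspond to labelings $\ell$ of $U$. Create one term for each $v\in V$, each sequence $u_1,\dots,u_\Delta$ of neighbors of $v$ (repetitions allowed), and each map $h:\Lambda\to[M]$. The load of this term is
$$\sum_{s=1}^\Delta a_s\sum_{b:\ \chi(h(g_{u_sv}(b)))=s}y_{u_s,b}.$$
There are polynomially many terms, and each involves at most $\Delta$ simplices. We compute the expected cost of a uniformly random term. Write $\lambda_s=g_{u_sv}(\ell(u_s))$.

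If $\ell$ satisfies all edges, then $\lambda_1=\dots=\lambda_\Delta$. The load equals $a_s$ for the single index $s=\chi(h(\lambda_1))$, which has distribution $p$. The expected cost is $C_0$.

Now suppose that no labeling satisfies more than a $\delta$ fraction of the edges, and fix any labeling of $U$. For $s\neq s'$ we have $\Pr(\lambda_s=\lambda_{s'})\leq\delta$. Indeed, this probability is the expected fraction of satisfied edges when each $v$ copies the projected label of a random neighbor. So the $\lambda_s$ are distinct with probability at least $1-\Delta^2\delta$. In that case the events $\chi(h(\lambda_s))=s$ are independent over the choice of $h$, with probabilities $p_s$. The expected cost is therefore at least $(1-\Delta^2\delta)C_1>\rho C_0$.
\end{proof}

\section{Decoupling Inequality}\label{sec:dec}

We derive Theorem~\ref{thm:Lq} from a result for a class of convex functions. For convex $\varphi$ and $x,a,b\geq0$, let
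$$H_x(a,b)=\varphi(x+a+b)-\varphi(x+a)-\varphi(x+b)+\varphi(x)\geq0 .$$

\begin{definition}\label{def:adm}
A convex function $\varphi$ is \emph{admissible} if, for all $x,a,b\geq0$,
\begin{equation}\label{eq:adm}
2\sqrt{H_x(a,b)}\leq\sqrt{H_x(a,a)}+\sqrt{H_x(b,b)} .
\end{equation}
\end{definition}

For $u,v\geq0$, the infimum of $(p_1+p_2)(u/p_2+v/p_1)$ over $p_1,p_2>0$ is $(\sqrt u+\sqrt v)^2$. Hence~(\ref{eq:adm}) is equivalent to
\begin{equation}\label{eq:lin}
p_1p_2H_x(a,b)\leq\frac{p_1+p_2}4\big(p_1H_x(a,a)+p_2H_x(b,b)\big)\qquad\text{for all }p_1,p_2\geq0 .
\end{equation}
This condition is linear in $\varphi$, so sums and positive mixtures of admissible functions are admissible.

\begin{theorem}\label{thm:adm}
I. A convex function $\varphi$ is admissible if and only if
\begin{equation}\label{eq:bin}
\E\varphi\Big(x+\sum_{i=1}^nX_i\Big)\leq\E\varphi\Big(x+B_n\sum_{i=1}^nY_i\Big)
\end{equation}
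for all $x\geq0$, all $n$, and all $Y_1,\dots,Y_n$.

II. A convex function $\varphi$ is admissible if $\varphi'$ is convex on $(0,\infty)$. It is also admissible if $\varphi''(t)=\int e^{-st}\,d\nu(s)$ on $(0,\infty)$ for some nonnegative measure $\nu$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
For $q=1$ and $q\geq2$ the derivative of $t^q$ is convex. For $q<2$ we have
\begin{equation}\label{eq:laplace}
t^{q-2}=\frac1{\Gamma(2-q)}\int_0^\infty s^{1-q}e^{-st}\,ds .
\end{equation}
So $t^q$ is admissible for all $q\geq1$, and~(\ref{eq:bin}) with $x=0$ gives the inequality. For a random basis vector, $\sum Y_i=1$ and $\sum X_i$ is distributed as $B_n$.

For $q>1$ write $t^q=q(q-1)\int_0^\infty s^{q-2}(t-s)_+\,ds$. We have $\E(B_n-s)_+\leq\E(P-s)_+$ for all $s$, by Theorem~\ref{thm:MS} applied to the same example. For $s\geq n$ the left side vanishes and the right side does not. Thus $A_{q,n}<A_q$.
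\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}, part II]
By continuity we may assume $x>0$. In both cases
$$H_x(a,b)=\int_0^a\!\int_0^b\varphi''(x+u+v)\,dv\,du .$$
If $\varphi''(t)=e^{-st}$, the integral factors. Then $H_x(a,b)^2=H_x(a,a)H_x(b,b)$, and~(\ref{eq:adm}) is the inequality of arithmetic and geometric means. Integrating~(\ref{eq:lin}) against $\nu$ proves the second claim.

If $\varphi'$ is convex, then $\varphi''(x+\cdot)$ is nonnegative and nondecreasing. Almost everywhere it is a positive mixture of a constant and of indicators of half-lines $(t,\infty)$, $t>0$. The constant is the case $s=0$ above. For a half-line we rescale to $t=1$. Twice the double integral is then
$$F(a,b)=(a+b-1)_+^2-(a-1)_+^2-(b-1)_+^2 .$$
Let $a\leq b$, $r=\sqrt{F(a,a)}$ and $s=\sqrt{F(b,b)}$. We show that $2\sqrt{F(a,b)}\leq r+s$.

If $b\leq1$, the claim reads $2(a+b-1)_+\leq(2a-1)_++(2b-1)_+$, which is clear.

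If $a\geq1$, then $F(a,b)=2ab-1$, $r^2=2a^2-1\geq1$ and $s^2=2b^2-1\geq1$. The function $\log(1+t^2)$ is concave on $[1,\infty)$. Therefore
$$1+F(a,b)=\sqrt{(1+r^2)(1+s^2)}\leq1+\Big(\frac{r+s}2\Big)^2 .$$

If $a\leq1\leq b$, then $F(a,b)=a^2+2a(b-1)$. For fixed $b$, the difference $(2a-1+s)^2-4F(a,b)$ is affine in $a\in[0,1]$. It is nonnegative at $a=0$, and also at $a=1$ by the previous case. Since $s\geq1$ and $r=(2a-1)_+$, we get $2\sqrt{F(a,b)}\leq2a-1+s\leq r+s$.
\end{proof}

For part I we first reduce to weighted Bernoulli sums. The parameter $\lambda$ in the next two lemmas equals 1 everywhere except in Section~\ref{sec:gen}.

\begin{lemma}\label{lem:reduce}
Let $T=\sum_iY_i$ and $\lambda\in[1,n]$. Suppose that $Y_i\leq T/\lambda$ for all $i$, which is automatic for $\lambda=1$. Then there are $p\in[0,1]^n$ with $\sum p_i=\lambda$ and random weights $a_i\geq0$, independent of $(\xi_1,\dots,\xi_n)$, such that
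$$\sum_iX_i\cx\sum_ia_i\xi_i\qquad\text{and}\qquad\frac1\lambda\sum_ip_i\E g(a_i)=\E g(T/\lambda)\quad\text{for all convex }g .$$
\end{lemma}
\begin{proof}
Let $\eta_i$ be an indicator with $\Pr(\eta_i=1\mid Y)=\lambda Y_i/T$. When $T=0$, take this probability to be $\lambda/n$. Then $\E[\eta_iT/\lambda\mid Y]=Y_i$, so $Y_i\cx\eta_iT/\lambda$ by Jensen's inequality.

Put $p_i=\E\eta_i$. Let the $a_i$ be independent, with $a_i$ distributed as $T/\lambda$ conditioned on $\eta_i=1$ (and $a_i=0$ if $p_i=0$). The variables $a_i\xi_i$ are independent and distributed as $\eta_iT/\lambda$, which gives the first claim. The second follows from $p_i\E g(a_i)=\E[\eta_ig(T/\lambda)]$ and $\sum_i\E[\eta_i\mid Y]=\lambda$.
\end{proof}

\begin{corollary}\label{cor:equiv}
Fix $n$, $m$, $\gamma>0$, and a convex $\varphi$. The inequality $\E\varphi(\sum X_i)\leq\gamma\,\E\varphi(B_m\sum Y_i)$ holds for all $Y_1,\dots,Y_n$ if and only if
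$$\E\varphi\Big(\sum_ia_i\xi_i\Big)\leq\gamma\sum_ip_i\E\varphi(a_iB_m)$$
for all $a\in[0,\infty)^n$ and all probability vectors $p$.
\end{corollary}
\begin{proof}
For ``if'', apply Lemma~\ref{lem:reduce} with $g(t)=\E\varphi(tB_m)$. For ``only if'', draw an index $I$ from $p$ and let $Y_i=a_i\mathbf 1_{\{I=i\}}$.
\end{proof}

For equal weights, the next lemma is Hoeffding's theorem~\cite{H}. We follow his idea of equalizing two probabilities at a time. The new step is that the two variables also adopt a common weight, chosen at random from their two weights.

\begin{lemma}\label{lem:hoeff}
Let $\varphi$ be admissible, $a\in[0,\infty)^n$, $p\in[0,1]^n$, and $\lambda=\sum p_i>0$. If $B\sim\Bin(n,\lambda/n)$, then
$$\E\varphi\Big(\sum_ia_i\xi_i\Big)\leq\frac1\lambda\sum_ip_i\E\varphi(a_iB).$$
\end{lemma}
\begin{proof}
Let $\Phi(a,p)$ be the left side minus the right side. Fix a finite set $W\subset[0,\infty)$ containing the given weights. Maximize $\Phi$ over the compact set of pairs with $a\in W^n$, $p\in[0,1]^n$ and $\sum p_i=\lambda$. Among the maximizers choose one with the least $\sum p_i^2$.

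Suppose that $p_1\neq p_2$. Let $\bar p$ be obtained by replacing both with $r=(p_1+p_2)/2$. For $s=1,2$, let $a^{(s)}$ be obtained by replacing both $a_1$ and $a_2$ with $a_s$. We claim that
\begin{equation}\label{eq:step}
\Phi(a,p)\leq\frac{p_1}{2r}\,\Phi(a^{(1)},\bar p)+\frac{p_2}{2r}\,\Phi(a^{(2)},\bar p).
\end{equation}
The terms $\E\varphi(a_iB)$ have the same total coefficients on both sides. To compare the other terms, condition on $x=\sum_{i\geq3}a_i\xi_i$ and write $\delta_s=\varphi(x+a_s)-\varphi(x)$. On the left we get
$$\varphi(x)+p_1\delta_1+p_2\delta_2+p_1p_2H_x(a_1,a_2).$$
On the right we get
$$\sum_{s=1}^2\frac{p_s}{2r}\big(\varphi(x)+2r\delta_s+r^2H_x(a_s,a_s)\big)=\varphi(x)+p_1\delta_1+p_2\delta_2+\frac r2\sum_{s=1}^2p_sH_x(a_s,a_s).$$
So~(\ref{eq:step}) follows from~(\ref{eq:lin}). One of the pairs $(a^{(s)},\bar p)$ is then a maximizer with a smaller sum of squares, a contradiction. The same argument applies to any two indices, so all $p_i$ equal $\lambda/n$.

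We finish by conditioning on the number of successes, as in~\cite{MS}. Given $\sum\xi_i=j\geq1$, the set $J$ of successes is a uniformly random $j$-subset of $[n]$. By convexity $\varphi(\sum_{i\in J}a_i)\leq\frac1j\sum_{i\in J}\varphi(ja_i)$, and the right side has mean $\frac1n\sum_i\varphi(ja_i)$. For $j=0$ the last expression is $\varphi(0)$. Averaging over $j$ shows that the maximum of $\Phi$ is at most 0.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adm}, part I]
If $\varphi$ is admissible, so is $\varphi(x+\cdot)$. Then Lemma~\ref{lem:hoeff} and Corollary~\ref{cor:equiv} give~(\ref{eq:bin}). Conversely, assume~(\ref{eq:bin}) for $n=2$. Corollary~\ref{cor:equiv} and the two expansions in the last proof give~(\ref{eq:lin}) for $p_1+p_2=1$. The general case follows by homogeneity.
\end{proof}

\section{Arbitrary Convex Functions}\label{sec:convex}

We now drop admissibility. We use Hoeffding's results for unweighted sums.

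\begin{fact}[{\cite[Theorems 3 and 5]{H}}]\label{fact:H}
Let $N$ be a sum of $n$ independent Bernoulli variables with $\E N=\lambda$, and let $B\sim\Bin(n,\lambda/n)$. Then $N\cx B$, and $\Pr(N\geq j)\leq\Pr(B\geq j)$ for all integers $j\geq\lambda+1$.
\end{fact}

In particular $B_m\cx B_{m+1}$. In this section $p$ is a probability vector, $N=\sum\xi_i$, $N_i=N-\xi_i$, and $B'_m\sim\Bin(m-1,1/m)$. For convex $\varphi$ with $\varphi(0)=0$, define
$$\psi_i(x)=\frac{\varphi(a_i(x+1))}{x+1},\qquad
\Gamma=\sum_{i:\,\xi_i=1}\frac{\varphi(a_iN)}N-\varphi\Big(\sum_ia_i\xi_i\Big).$$
Convexity gives $\Gamma\geq0$. Since $\xi_i$ is independent of $N_i$, and $j\Pr(B_m=j)=\Pr(B'_m=j-1)$, we have
\begin{equation}\label{eq:jensen}
\E\varphi\Big(\sum_ia_i\xi_i\Big)=\sum_ip_i\E\psi_i(N_i)-\E\Gamma,\qquad\E\varphi(a_iB_m)=\E\psi_i(B'_m).
\end{equation}

\subsection{The Loss with $n$ Trials}

The next theorem says exactly how far the comparison with $B_n$ can fail.

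\begin{theorem}\label{thm:gamma}
Let $n\geq2$ and $\gamma_n=(n/(n-1))^{n-1}\in[2,e)$. Every cost function $f$ satisfies
$$\E f\Big(\sum_iX_i\Big)\leq\gamma_n\E f\Big(B_n\sum_iY_i\Big)\qquad\text{and}\qquad G(f,n)\leq\gamma_nA(f,n).$$
The factor $\gamma_n$ is optimal in both inequalities.
\end{theorem}
\begin{proof}
We claim that $\Pr(N_i\geq j)\leq\gamma_n\Pr(B'_n\geq j)$ for all $j\geq0$. For $j\leq1$ the right side is at least $\gamma_n-1\geq1$. For $j\geq2$, raise the $n-1$ probabilities in $N_i$ until they sum to 1. Fact~\ref{fact:H} gives $\Pr(N_i\geq j)\leq\Pr(B_{n-1}\geq j)$. The claim follows, because $\Pr(B_{n-1}=l)\leq(n/(n-1))^l\Pr(B'_n=l)$ for $l\leq n-1$.

For $\varphi=f-f(0)$ the functions $\psi_i$ are nonnegative and nondecreasing. Hence $\E\psi_i(N_i)\leq\gamma_n\E\psi_i(B'_n)$. By~(\ref{eq:jensen}), $\E f(\sum a_i\xi_i)\leq\gamma_n\sum p_i\E f(a_iB_n)$. This is equivalent to the first inequality (Corollary~\ref{cor:equiv}) and implies the second.

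It remains to show that the second inequality is tight. Let $b=n^{1/r}$, with an integer $r$ so large that $n-1\leq n/b$. Let $f$ be the piecewise linear interpolation of $t^q$ at the points $b^l$, $l\in\mathbb Z$, with $f(0)=0$. Then $f(bt)=b^qf(t)$ for all $t$. Thus $f(nt)=n^qf(t)$ and $f((n-1)t)\leq(n/b)^qf(t)$, which gives
$$A(f,n)\leq n^q(n^{-n}+b^{-q}).$$
Take $a=(1,\dots,1,b)$, $p_n=\varepsilon$, and $p_i=(1-\varepsilon)/(n-1)$ for $i<n$. Since $f$ is affine on $[1,b]$, we have $f(n-1+b)=n^{q-1}(n-1+b^q)$. Keeping only the outcome $N=n$, we get
$$G(f,n)\geq\Big(\frac{1-\varepsilon}{n-1}\Big)^{n-1}n^{q-1}\,\frac{\varepsilon b^q}{1+\varepsilon b^q}.$$
The ratio of the two bounds tends to $\gamma_n$ as $q\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cx}}

For finitely supported variables with equal means, it suffices to test the convex order on the functions $(t-c)_+$, $c>0$. By scaling we take $\varphi(t)=(t-1)_+$. By Corollary~\ref{cor:equiv}, $m\geq m(n)$ if and only if
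$$\calE:=\E\Big(\sum_ia_i\xi_i-1\Big)_+-\sum_ip_i\E(a_iB_m-1)_+\leq0\qquad\text{for all }a,p .$$
As a function of one weight, $\calE$ is convex on each of the intervals $[0,\frac1m],[\frac1m,\frac1{m-1}],\dots,[\frac12,1]$, and constant on $[1,\infty)$. So we may assume that each $a_i$ equals $1/k$ for some $k\in\{1,2,\dots,\infty\}$. We call $k$ the \emph{level} of $i$. The plan is to show that in a counterexample almost all the probability lies on two consecutive levels, and that levels 1 and 2 are the worst pair.

If $i$ has level $k$, then $\psi_i(x)=u_k(x):=(\frac1k-\frac1{x+1})_+$. By~(\ref{eq:jensen}),
\begin{equation}\label{eq:E}
\calE=\sum_ip_ie_i-\E\Gamma,\qquad e_i:=\E u_k(N_i)-\E u_k(B'_m).
\end{equation}
Let $\mu_k$ and $\sigma_k$ be the sums of $p_i$ and of $p_i^2$ over level $k$. We write $\mu_{\leq k}$ and $\mu_{\geq k}$ for the corresponding sums of the $\mu_l$, the latter including $l=\infty$. Put $\sigma=\sum p_i^2$ and $\tau=\sum p_i^3$. By the Cauchy--Schwarz inequality, $n^{-2}\leq\sigma^2\leq\tau$. Let $\pi_k=\Pr(P=k)$ and $Q_k=\Pr(P>k)$, both zero for $k=\infty$. Finally, let
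$$\bar\pi=\sum_k\mu_k\pi_k,\qquad\bar Q=\sum_k\mu_kQ_k,\qquad c_k=\bar\pi+2(Q_k-\bar Q).$$
If $\mu_k=t$ and $\mu_{k+1}=1-t$, then
\begin{equation}\label{eq:two}
\bar\pi=\pi_{k+1}(1+kt),\qquad c_k=\pi_{k+1}(3+(k-2)t),\qquad c_{k+1}=\pi_{k+1}(1+(k-2)t).
\end{equation}

\begin{lemma}\label{lem:expand}
If $m\geq n$ and $\max p_i\leq1/4$, then $e_i=O(\sigma)$ for all $i$, and
\begin{equation}\label{eq:expand}
2\sum_ip_ie_i=\frac{\bar\pi}m-\sum_kc_k\sigma_k+O(\tau).
\end{equation}
The implied constants are absolute.
\end{lemma}
\begin{proof}
We work with power series in $z$. The sum of the absolute values of the coefficients is a submultiplicative norm, and error terms refer to this norm. Let $w=z-1$. Since $\|p_lw\|\leq1/2$, expanding the logarithms shows that the generating function of $N_i$ is
$$\prod_{l\neq i}(1+p_lw)=e^w\exp\Big(-p_iw-\frac\sigma2w^2+O(p_i^2+\tau)\Big)=e^w\Big(1-p_iw-\frac\sigma2w^2\Big)+O(p_i^2+\tau).$$
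Write $\nabla u(x)=u(x+1)-u(x)$. As $0\leq u_k\leq1$, it follows that
$$\E u_k(N_i)=\E u_k(P)-p_i\,\E\nabla u_k(P)-\frac\sigma2\,\E\nabla^2u_k(P)+O(p_i^2+\tau).$$
For integers $x\geq k-1$ we have $\nabla u_k(x)=\frac1{(x+1)(x+2)}$, and for smaller $x$ it is zero. Hence $\E\nabla u_k(P)=\sum_{x\geq k-1}\pi_{x+2}=Q_k$. The identity $\E v(P+1)=\E[Pv(P)]$ gives
$$\E\nabla^2u_k(P)=\E[(P-1)\nabla u_k(P)]=\sum_{j>k}(j-3)\pi_j=\pi_k-2Q_k .$$
Thus $\E u_k(N_i)=\E u_k(P)+Q_k(\sigma-p_i)-\pi_k\sigma/2+O(p_i^2+\tau)$. The same formula for $m$ equal probabilities gives $\E u_k(B'_m)=\E u_k(P)-\pi_k/(2m)+O(m^{-2})$. Since $m^{-2}\leq\tau$,
$$e_i=Q_k(\sigma-p_i)-\frac{\pi_k}2\Big(\sigma-\frac1m\Big)+O(p_i^2+\tau).$$
Multiplying by $2p_i$ and summing gives~(\ref{eq:expand}). Dropping the term $-Q_kp_i\leq0$ gives $e_i\leq C\sigma$ for an absolute $C$. This one-sided bound is what $e_i=O(\sigma)$ means here.
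\end{proof}

This additive error is too crude at high levels, so there we use an exact comparison. Let $K=250$.

\begin{lemma}\label{lem:high}
If $m\geq1.1n$ and $i$ has level $k>K$, then $e_i\leq0$.
\end{lemma}
\begin{proof}
For an integer-valued $Z\geq0$ we have $\E u_k(Z)=\sum_{j\geq k}\frac{\Pr(Z\geq j)}{j(j+1)}$. Also $\Pr(N_i\geq j)\leq\Pr(N\geq j)\leq\Pr(B_n\geq j)$ for $j\geq2$, by Fact~\ref{fact:H}. So it suffices to show that $\Pr(B_n=j)\leq\Pr(B'_m=j)$ for $K<j\leq n$. We have
$$j!\Pr(B_n=j)=\Big(1-\frac1n\Big)^{n-1}\prod_{l=0}^{j-2}\Big(1-\frac l{n-1}\Big),\qquad
j!\Pr(B'_m=j)=\Big(1-\frac1m\Big)^{m-1}\prod_{l=0}^{j-1}\Big(1-\frac l{m-1}\Big).$$
The first prefactor is at most $e^{-1+1/n}$, and the second is at least $e^{-1}$. For $l\leq j-2$,
$$\log\Big(1-\frac l{m-1}\Big)-\log\Big(1-\frac l{n-1}\Big)\geq\frac l{n-1}-\frac l{m-1}\geq\frac l{11n}.$$
The remaining factor satisfies $\log(1-\frac{j-1}{m-1})\geq-\frac{j-1}{m-j}\geq-\frac{10(j-1)}n$. Altogether, for $j>250$,
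$$\log\frac{\Pr(B'_m=j)}{\Pr(B_n=j)}\geq\frac1n\Big(\frac{(j-1)(j-2)}{22}-10(j-1)-1\Big)>0 .\qedhere$$
\end{proof}

Next, probability on two nonconsecutive levels makes $\E\Gamma$ large.

\begin{lemma}\label{lem:gap}
There are absolute constants $c,\delta>0$ such that, if $\max p_i\leq\delta$, then $\E\Gamma\geq c\,\mu_k\,\mu_{\geq k+2}$ for every $k\leq K+1$.
\end{lemma}
\begin{proof}
For the indices with $\xi_i=1$, put $b_i=a_i-1/N$. Then
\begin{equation}\label{eq:Gamma}
\Gamma=\sum(b_i)_+-\Big(\sum b_i\Big)_+=\min\Big\{\sum(b_i)_+,\ \sum(-b_i)_+\Big\}.
\end{equation}
Let $i$ have level $k$ and let $i'$ have level at least $k+2$. On the event $\{\xi_i=\xi_{i'}=1,\ N=k+1\}$ we have $\Gamma\geq\frac1{(k+1)(k+2)}$. This event has probability $p_ip_{i'}\Pr(N-\xi_i-\xi_{i'}=k-1)$. By the Poisson limit theorem, this is at least $p_ip_{i'}\pi_{k-1}/2$ if $\delta$ is small enough. Each outcome belongs to at most $(k+1)^2$ of these events. Now sum over $i$ and $i'$.
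\end{proof}

The constant $\kappa$ comes from the following computation.

\begin{lemma}\label{lem:kappa}
Let $\alpha(t)=t^2(3-t)$ and $\beta(t)=(1-t)^3$. Then
$$\max_{0\leq t\leq1}\frac{1+t}{\big(\sqrt{\alpha(t)}+\sqrt{\beta(t)}\big)^2}=\kappa ,$$
and the maximum is attained at $t^*=(\sqrt{13}-2)/3$.
\end{lemma}
\begin{proof}
The ratio equals 1 at both endpoints. At an interior critical point, differentiation gives $(2+t)\sqrt{(3-t)(1-t)}=3-t^2$. Squaring yields $3t^2+4t-3=0$, so $t=t^*$. At this point $\sqrt{(3-t)(1-t)}=2t$, and the denominator equals $19-33t^*=41-11\sqrt{13}$. The ratio is $(1+\sqrt{13})/(123-33\sqrt{13})=\kappa>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cx}]
I. We first prove the lower bound. Let $t=t^*$, $\alpha=\alpha(t)$, $\beta=\beta(t)$, and let $n$ be large. Put $n_1=\lfloor n\sqrt\alpha/(\sqrt\alpha+\sqrt\beta)\rfloor$ and $n_2=n-n_1$. Take $n_1$ variables of level 1 with probability $t/n_1$ each, and $n_2$ variables of level 2 with probability $(1-t)/n_2$ each. No two of the numbers $b_i$ in~(\ref{eq:Gamma}) have opposite signs, so $\Gamma=0$. By (\ref{eq:E})--(\ref{eq:expand}), uniformly in $m\geq n$,
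$$\frac{2\calE}{\pi_2}=\frac{1+t}m-\frac\alpha{n_1}-\frac\beta{n_2}+O(n^{-2})=(1+t)\Big(\frac1m-\frac1{\kappa n}\Big)+O(n^{-2}).$$
This is positive for $m=\lfloor\kappa n-C\rfloor$, if $C$ is a large enough constant. Hence $m(n)\geq\kappa n-O(1)$.

\medskip
II. Suppose that $m(n)-\kappa n$ is not bounded above. This includes the possibility that some $m(n)$ is infinite. Then for every integer $L$ there is an example with $n_0$ variables, $m\geq\kappa n_0+5L$, and $\calE>0$.

We first regularize the example. Add $L$ variables of probability 0 to each of the levels 1 and 2, and equalize the probabilities within each of these two levels. Replace every other variable $i$ by $\lfloor Lp_i\rfloor+1$ variables of the same level, with equal probabilities that sum to $p_i$. The masses $\mu_k$ do not change, so $\calE$ does not decrease, by Fact~\ref{fact:H}. The new example has $n\leq n_0+3L$ variables, of which $n_1$ have level 1 and $n_2$ have level 2. It satisfies
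$$m\geq\kappa n+L,\qquad n_1,n_2\geq L,\qquad\max_ip_i\leq1/L .$$
Let $L\to\infty$. Then $\sigma\to0$ and $\tau=o(\sigma)$. Implied constants below do not depend on $L$.

Since $\calE>0$, equation~(\ref{eq:E}) and Lemmas~\ref{lem:expand} and~\ref{lem:high} give
\begin{equation}\label{eq:pos}
0\leq\E\Gamma<\sum_ip_ie_i\leq O(\sigma\mu_{\leq K}).
\end{equation}
So $\mu_{\leq K}>0$, and by Lemma~\ref{lem:gap},
\begin{equation}\label{eq:conc}
\mu_l\,\mu_{\geq l+2}=O(\sigma\mu_{\leq K})\qquad\text{for all }l\leq K+1 .
\end{equation}
Choosing $l\leq K$ with $\mu_l\geq\mu_{\leq K}/K$, we get $\mu_{\geq K+2}=O(\sigma)$. Pass to a subsequence along which $\mu_1,\dots,\mu_{K+1}$ converge. Their limits sum to 1. Let $k$ be the first level whose limit $\theta$ is positive. By~(\ref{eq:conc}), the levels other than $k-1,k,k+1$ have total mass $O(\sigma)$. They contribute $O(\sigma^2)$ to $\sigma$ and $O(\sigma^3)$ to $\tau$. The levels below $k$ have mass $o(1)$, so $\mu_{k+1}\to1-\theta$.

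\medskip
\emph{Case $k\geq2$.} The numbers $\bar\pi$, $c_k$ and $c_{k+1}$ tend to the values in~(\ref{eq:two}) at $t=\theta$. Call these $\pi^*$, $c'$ and $c''$. They satisfy $0<c''\leq c'\leq3c''$ and $\pi^*=\theta c'+(1-\theta)c''$. Also $c_{k-1}\geq c_k$, and $\sigma_{k-1}+\sigma_k+\sigma_{k+1}=(1-o(1))\sigma$. Therefore these three levels absorb the error term and the other levels in~(\ref{eq:expand}). By~(\ref{eq:pos}) and the Cauchy--Schwarz inequality,
$$\frac{\bar\pi}m\geq(1-o(1))(c_k\sigma_k+c_{k+1}\sigma_{k+1})\geq(1-o(1))\frac{\big(\mu_k\sqrt{c_k}+\mu_{k+1}\sqrt{c_{k+1}}\big)^2}n .$$
Let $Z$ equal $\sqrt{c'/c''}$ with probability $\theta$, and 1 otherwise. Since $1\leq Z\leq\sqrt3$,
$$\limsup\frac mn\leq\frac{\E Z^2}{(\E Z)^2}\leq1+\operatorname{Var}Z\leq1+\frac{(\sqrt3-1)^2}4<1.14<\kappa .$$
This is a contradiction.

\medskip
\emph{Case $k=1$.} Now $\mu_1+\mu_2=1-O(\sigma)$. Put $t=\mu_1/(\mu_1+\mu_2)$, $\alpha=\alpha(t)$ and $\beta=\beta(t)$. Formulas~(\ref{eq:two}) hold up to $O(\sigma)$. Moreover, $\sigma_1=t^2/n_1+O(\sigma^2)$ and $\sigma_2=(1-t)^2/n_2+O(\sigma^2)$. Since $1/m\leq\sigma$ and $\sigma^2\leq\tau$, equations~(\ref{eq:expand}) and~(\ref{eq:pos}) give
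$$0<\frac{1+t}m-\frac\alpha{n_1}-\frac\beta{n_2}+O(\tau).$$
As $t^3\leq\alpha$, we have $\tau\leq\alpha/n_1^2+\beta/n_2^2+O(\sigma^3)$, and $\sigma^3=o(\tau)$. So the error term is at most $C(\alpha/n_1^2+\beta/n_2^2)$ for some constant $C$. For $x\geq2C$ we have $1/x-C/x^2\geq1/(x+2C)$. Hence, for large $L$,
$$\frac{1+t}m>\frac\alpha{n_1+2C}+\frac\beta{n_2+2C}\geq\frac{(\sqrt\alpha+\sqrt\beta)^2}{n+4C}.$$
By Lemma~\ref{lem:kappa}, $m<\kappa(n+4C)$. This contradicts $m\geq\kappa n+L$ for large $L$.
\end{proof}

\section{Generalizations}\label{sec:gen}

The bound improves further if no summand carries a large share of the sum, and this gain persists as $n\to\infty$. Suppose that $Y_i\leq\lambda^{-1}\sum_lY_l$ for all $i$, where $1\leq\lambda\leq n$. Let $B\sim\Bin(n,\lambda/n)$ be independent of the $Y_i$. For every admissible $\varphi$, Lemmas~\ref{lem:reduce} and~\ref{lem:hoeff} give
$$\E\varphi\Big(\sum_iX_i\Big)\leq\E\varphi\Big(\frac B\lambda\sum_iY_i\Big).$$
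For integer $\lambda$, equality holds for the indicator vector of a uniformly random $\lambda$-subset of $[n]$. For $\varphi(t)=t^2$ the resulting factor is $1+1/\lambda-1/n$.

Our arguments also apply to maximization with continuous, nondecreasing, concave functions $f_j$ that are positive on $(0,\infty)$. Define $G^-(f,\Delta)$ like $G(f,\Delta)$, with an infimum in place of the supremum. The proof in Section~\ref{sec:main} compares sums in the convex order, so part I of Theorem~\ref{thm:main} holds with $G^-$ and the inequality reversed. In the second case of Section~\ref{sec:hard}, a random term has expected value at most $C_1+\Delta^2\delta f(\sum_sa_s)$. So every factor above $G^-(f,\Delta)$ is NP-hard. For $0<q<1$ the function $-t^q$ is admissible by~(\ref{eq:laplace}), and hence $G^-(t^q,\Delta)=A_{q,\Delta}$. For $f(t)=\sqrt t$ and $\Delta=2$ this is about $0.854$, compared with the factor $0.773$ in~\cite{MS}.

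\begin{thebibliography}{99}

\bibitem{AS} A. Ageev and M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. J. Comb. Optim. 8 (2004), 307--328.

\bibitem{AAZZ} M. Andrews, A. Fern\'andez Anta, L. Zhang, and W. Zhao. Routing for power minimization in the speed scaling model. IEEE/ACM Trans. Netw. 20 (2012), 285--294.

\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. J. ACM 45 (1998), 501--555.

\bibitem{BKLLS} E. Bampis, A. Kononov, D. Letsios, G. Lucarelli, and M. Sviridenko. Energy efficient scheduling and routing via randomized rounding. FSTTCS 2013, 449--460.

\bibitem{BFF} S. Barman, O. Fawzi, and P. Ferm\'e. Tight approximation guarantees for concave coverage problems. STACS 2021.

\bibitem{CPK} L. Chollete, V. de la Pe\~na, and M. Klass. The price of independence in a model with unknown dependence. Math. Social Sci. 123 (2023).

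\bibitem{DMMS} S. Dudycz, P. Manurangsi, J. Marcinkowski, and K. Sornat. Tight approximation for proportional approval voting. IJCAI 2020.

\bibitem{F} U. Feige. A threshold of $\ln n$ for approximating set cover. J. ACM 45 (1998), 634--652.

\bibitem{FGP} M. Fischer, M. Gairing, and D. Paccagnan. Fair interventions in weighted congestion games. arXiv:2311.16760.

\bibitem{H} W. Hoeffding. On the distribution of the number of successes in independent trials. Ann. Math. Statist. 27 (1956), 713--721.

\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random variables with applications. Ann. Statist. 11 (1983), 286--295.

\bibitem{MS} K. Makarychev and M. Sviridenko. Solving optimization problems with diseconomies of scale via decoupling. FOCS 2014; J. ACM 65 (2018). Numbering follows arXiv:1404.3248.

\bibitem{PG} D. Paccagnan and M. Gairing. In congestion games, taxes achieve optimal approximation. EC 2021; arXiv:2105.07480.

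\bibitem{Pena} V. de la Pe\~na. Bounds on the expectation of functions of martingales and sums of positive RVs in terms of norms of sums of independent random variables. Proc. Amer. Math. Soc. 108 (1990), 233--239.

\bibitem{PIS} V. de la Pe\~na, R. Ibragimov, and S. Sharakhmetov. On extremal distributions and sharp $L_p$-bounds for sums of multilinear forms. Ann. Probab. 31 (2003), 630--675.

\bibitem{PYA} V. de la Pe\~na, H. Yao, and D. Alemayehu. Sharp decoupling inequalities for the variances and second moments of sums of dependent random variables. arXiv:2512.19063.

\bibitem{Pin} I. Pinelis. Optimal binomial, Poisson, and normal left-tail domination for sums of nonnegative random variables. arXiv:1503.06482.

\bibitem{Raz} R. Raz. A parallel repetition theorem. SIAM J. Comput. 27 (1998), 763--803.

\bibitem{Sch} G. Schechtman. Extremal configurations for moments of sums of independent positive random variables. Preprint, 2007.

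\bibitem{SS} M. Shaked and J. G. Shanthikumar. Stochastic Orders. Springer, 2007.

\bibitem{Shao} Q.-M. Shao. A comparison theorem on moment inequalities between negatively associated and independent random variables. J. Theoret. Probab. 13 (2000), 343--356.

\end{thebibliography}
\end{document}
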